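\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\la{\lambda}
\def\om{\omega}
\def\wt{\widetilde}
\def\mc{\mathcal}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{\bf From conformal self-duality with an arbitrary symmetry to the Manakov-Santini and Bogdanov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every non-null conformal symmetry reduces the equations for a neutral anti-self-dual conformal structure to the Manakov-Santini system and one linear equation. An explicit reduction was previously known for a translation and a homothety. We then prove that every three-dimensional Einstein-Weyl structure, Lorentzian or Riemannian, is locally given by Bogdanov's two-component Toda system. In both signatures we derive that system from the anti-self-duality condition, and in Lorentzian signature we give transformations between it and the Manakov-Santini system. We also classify the non-null reductions of anti-self-dual null-K\"ahler metrics, and show that a single Killing reduction already gives all Lorentzian Einstein-Weyl structures. Analyticity is not assumed.
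\end{abstract}

\section{Introduction}

Anti-self-dual (ASD) conformal structures in four dimensions and Einstein-Weyl (EW) structures in three dimensions are both solved by twistor methods \cite{P76,AHS78,H82}. Jones and Tod \cite{JT85} showed that the second geometry is the quotient of the first by a non-null conformal Killing vector. Dunajski, Ferapontov and Kruglikov \cite{DFK15} found coordinate forms for both. A neutral ASD structure is governed by two third order equations, the ASD conformal equations, and a Lorentzian EW structure by the Manakov-Santini (MS) system \cite{MS06}.

Plansangkate \cite{P19} reduced the ASD conformal equations to the MS system for two particular symmetries, a translation and a homothety. The same paper obtains the MS system from ASD null-K\"ahler metrics with the homothety. It leaves open the derivation of Bogdanov's system \cite{B10}, a two-component extension of the $SU(\infty)$-Toda equation, from the ASD equations. In particular, it does not identify the reduction of the null-K\"ahler condition by the Killing vector $W\p_W-X\p_X$.

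Solutions of Bogdanov's system define EW structures \cite{FK14}. On the basis of a count of free functions, it was suggested in \cite[\S2.2]{DFK15} that a generic EW structure arises in this way. This statement and its Riemannian version are used in \cite{B19,B20} with a reference to \cite{DFK15}, but we know of no proof.

The aim of this paper is to remove the restriction on the symmetry and to settle the questions about Bogdanov's system. We prove the following local results.
\begin{itemize}
\item Every nowhere vanishing conformal Killing vector is a translation in suitable coordinates of the type used in \cite{DFK15}. Every non-null one reduces the ASD conformal equations to the MS system and a linear equation (Theorems \ref{normal} and \ref{reduce}).
\item Non-null reductions of ASD null-K\"ahler metrics fall into three types. The reduction by $W\p_W-X\p_X$ is a Legendre transform of the MS system, and it gives every Lorentzian EW structure (Theorem \ref{nk}).
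\item Every Lorentzian or Riemannian EW structure, generic or not, is given near each point by Bogdanov's system. Every neutral or Riemannian ASD structure with a non-null symmetry is given by that system and a linear equation (Theorems \ref{bog} and \ref{bog4}).
\end{itemize}

Our method is to use Taylor coefficients of twistor functions as coordinates and potentials. Such expansions are the Lax-Sato series of the dispersionless hierarchies \cite{B10}, and they underlie the descriptions of the two geometries by ordinary differential equations \cite{CDT13,DFK15}. Here we adapt them to the symmetry, and we carry them out at two points of the twistor line for an arbitrary EW structure.

Section \ref{sec:review} collects the background. Section \ref{sec:MS} treats the reduction to the MS system and the null-K\"ahler case. Section \ref{sec:B} is devoted to Bogdanov's system, and Section \ref{sec:disc} comments on the scope of the results.

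\section{The two geometries and their Lax distributions}\label{sec:review}

All structures are smooth and all statements are local. ``Non-null'' means nowhere null. A Weyl structure on a three-manifold $\mc W$ is given by a pair $(h,\nu)$, with torsion-free connection $D$ satisfying $Dh=\nu\otimes h$. We identify $(h,\nu)$ with $(\pm\rho^2h,\nu+2\,d\ln\rho)$.

\begin{theo}[\cite{DFK15}]
A neutral ASD conformal structure is locally represented by
\be\label{g} g=dWdX+dZdY+F_Y\,dW^2-(F_X+G_Y)\,dWdZ+G_X\,dZ^2, \ee
where, for some function $u$,
\be\label{asd} Q(F)=u_Y,\qquad Q(G)=u_X,\qquad Q(u)=0, \ee
\[ Q=\p_W\p_X+\p_Z\p_Y-F_Y\p_X^2-G_X\p_Y^2+(F_X+G_Y)\p_X\p_Y. \]
A Lorentzian EW structure is locally represented by
\be\label{h} h=-(dy-v_xdt)^2+4\big(dx-(u-v_y)dt\big)dt,\quad \nu=-v_{xx}dy+(4u_x-2v_{xy}+v_xv_{xx})dt, \ee
where $(u,v)$ solves the MS system
\be\label{MS} P(u)+u_x^2=0,\quad P(v)=0,\qquad P=\p_x\p_t-\p_y^2+(u-v_y)\p_x^2+v_x\p_x\p_y. \ee
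Conversely, solutions of these systems give ASD and EW structures.
\end{theo}

Eliminating $u$ from (\ref{asd}) gives the third order ASD conformal equations.

Let $\mc F$ be the bundle of $\alpha$-planes (self-dual totally null planes) of a conformal four-manifold $M$, or the bundle of null planes of a Weyl three-manifold $\mc W$. Its fibres are real projective lines in indefinite signature. In Riemannian signature the planes and the fibres are complex. We write $\la$ for a projective coordinate on the fibres. The horizontal lift of a vector has a $\p_\la$ component which is quadratic in $\la$. Lifting each plane horizontally to the point of $\mc F$ that represents it gives the rank two \emph{Lax distribution} $\mc D$.

\begin{theo}[\cite{P76,AHS78,C43,H82,JT85}]\label{tw}
{\rm (i)} $\mc D$ is involutive if and only if $M$ is ASD, respectively $\mc W$ is EW. It then has three, respectively two, independent first integrals near each point of $\mc F$. In Riemannian signature these are complex valued and holomorphic in $\la$; they are the local holomorphic functions on the twistor or minitwistor space.

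{\rm (ii)} Let $K$ be a non-null conformal Killing vector of an ASD structure, with space of orbits $\mc W$. The projection identifies the $\alpha$-planes at a point with the null planes at its image. It maps $\mc D$ onto the Lax distribution of the Jones-Tod EW structure on $\mc W$.
\end{theo}

We need to recognise $\mc D$ among all lifts of the planes. In four dimensions the $\alpha$-planes at a point are
\be\label{alpha} \{\la f+j(f):\ f\in S\}, \ee
where $S$ is the plane at $\la=\infty$ and $j$ maps $S$ isomorphically onto a complement. Take two vector fields $\la f_i+j(f_i)$ spanning these planes. The commutator of their horizontal lifts projects into the $\alpha$-plane, since there is no torsion. Adding $\epsilon_i\p_\la$ to the lifts changes the projection by $\epsilon_1f_2-\epsilon_2f_1$, which is not in the plane unless $\epsilon_1=\epsilon_2=0$. Thus any involutive lift of the $\alpha$-planes is $\mc D$.

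In three dimensions the null planes are the kernels of
\[ \om=\la^2\om_0+\la\om_1+\om_2,\qquad h=\pm(\om_1^2-4\om_0\om_2), \]
where $(\om_0,\om_1,\om_2)$ is a coframe, complex in Riemannian signature. A prime denotes $\p_\la$.

\begin{lem}\label{weyl}
The Lax distribution of $(h,\nu)$ is the only lift of the null planes on which $d\om=0$ and $d\om'=\frac12\nu\wedge\om'$. Given $h$, it determines $\nu$.
\end{lem}

\begin{proof}
At fixed $\la$ we have $D\om=(\frac12\nu+\sigma')\otimes\om-\sigma\otimes\om'$, where the one-form $\sigma$, quadratic in $\la$, is the $\mathfrak{sl}_2$ part of the connection. So $\mc D$ is given by $\om=0$ and $d\la=\sigma$. As $D$ has no torsion, on $\mc F$ we have
\[ d\om=(\tfrac12\nu+\sigma')\wedge\om+(d\la-\sigma)\wedge\om',\qquad
d\om'=\sigma''\wedge\om+\tfrac12\nu\wedge\om'+(d\la-\sigma)\wedge\om''. \]
The forms $\om',\om''$ are a basis on the plane $\om=0$, so the two conditions hold on a lift exactly when $d\la=\sigma$ on it. The second condition fixes $\nu$ on the null line $\om=\om'=0$, and these lines span the tangent space.
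\end{proof}

On an involutive lift the condition $d\om=0$ is automatic.

Call a first integral $A$ \emph{transverse} at $\Pi\in\mc F$ if $A(\Pi)=0$ and its derivative along the fibre is nonzero there. Such integrals exist because the fibres are not tangent to $\mc D$. The set $A=0$ is then a section of $\mc F$, and $A$ is a fibre coordinate near it. For another first integral $B$, let
\[ \delta B=dB-B_A\,dA \]
be its differential along the base at fixed $A$. \emph{The one-form $\delta B$ annihilates the plane represented by the point of $\mc F$ at which it is evaluated.} All our normal forms come from expanding this statement in powers of $A$.

\section{Reduction by an arbitrary conformal symmetry}\label{sec:MS}

\subsection{From the ASD condition to the MS system}

\begin{theo}\label{normal}
Let $K$ be a conformal Killing vector of a neutral ASD structure, with $K(p)\neq0$. Near $p$ the structure has the form (\ref{g}, \ref{asd}) with
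\[ K=\p_W,\qquad F_W=G_W=u_W=0. \]
If a $K$-invariant foliation by $\alpha$-surfaces, nowhere tangent to $K$, is given, its leaves can be taken to be the level sets of $(W,Z)$.
\end{theo}

\begin{proof}
The flow of $K$ lifts to $\mc F$. It preserves $\mc D$ and is projective on the fibres; let $\wt K$ be its generator. Choose an $\alpha$-plane $\Pi$ at $p$ that does not contain $K(p)$. Then $\mc D$, $\wt K$ and the fibre direction are independent at $\Pi$. Straightening $\wt K$ on the local leaf space of $\mc D$ gives independent first integrals $A,B,C$, with $A$ transverse at $\Pi$ and
\[ \wt KA=\wt KB=0,\qquad \wt KC=1. \]
A given invariant foliation is a section of $\mc F$ tangent to $\mc D$ and $\wt K$, so in that case we can choose $A$ to vanish on it.

A projective map is determined by its 2-jet. Hence there is a unique projective coordinate $\la$ such that
\be\label{A} A=\la^{-1}+u\la^{-3}+O(\la^{-4}) \ee
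for some function $u$ on $M$. Define six more functions by
\[ C=W+YA+GA^2+O(A^3),\qquad B=-Z+XA-FA^2+O(A^3). \]
By construction $KW=1$, while $K$ annihilates $X,Y,Z,F,G,u$.

The forms $\delta C$ and $\delta B$ annihilate the vectors (\ref{alpha}). The first three orders in $\la^{-1}$ give, for $f\in S$,
\[ fW=fZ=0,\qquad j(f)W=-fY,\quad j(f)Z=fX,\qquad j(f)Y=-fG,\quad j(f)X=fF. \]
The forms $dW,dZ$ are independent, because $A,B,C$ are. They vanish on $S$, so they are independent on $j(S)$. The middle pair of equations then shows that $dX,dY$ are independent on $S$. Thus $(W,X,Y,Z)$ are coordinates, $K=\p_W$, and $S$ is spanned by $\p_X,\p_Y$.

Taking $f=-\p_Y$ and $f=\p_X$, we find that $\mc D$ is spanned by
\be\label{N}
\begin{aligned}
N_1&=\p_W-F_Y\p_X+(G_Y-\la)\p_Y-u_Y\p_\la,\\
N_2&=\p_Z+(F_X+\la)\p_X-G_X\p_Y+u_X\p_\la.
\end{aligned}
\ee
Here the $\p_\la$ components are found as follows. They are polynomials in $\la$, and by (\ref{A}) the equations $N_iA=0$ make them $-u_Y+O(\la^{-1})$ and $u_X+O(\la^{-1})$.

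The planes spanned by the projections of (\ref{N}) are totally null for
\[ dW(dX+F_YdW-F_XdZ)+dZ(dY-G_YdW+G_XdZ), \]
which is (\ref{g}). They sweep out the null cone, so this metric is in the conformal class. Finally,
\be\label{NN} [N_1,N_2]=(Q(F)-u_Y)\p_X-(Q(G)-u_X)\p_Y+Q(u)\p_\la. \ee
This has no $\p_W$ or $\p_Z$ component, so it lies in $\mc D$ only if it vanishes.
\end{proof}

We can now apply the change of variables that was used for a translation in \cite{P19}, following \cite{FP79}. Performing it on the Lax pair avoids analyticity and also gives the converse.

\begin{theo}\label{reduce}
A neutral ASD structure with a non-null conformal Killing vector $K$ is locally represented by
\be\label{gMS} g=-\frac{\Phi_x}{4}\,h-\frac1{\Phi_x}\Big(dW-\tfrac12\Phi_x\,dy-\big(\Phi_y-\tfrac12v_x\Phi_x\big)dt\Big)^2,\qquad K=\p_W. \ee
Here $h$ is given by (\ref{h}), $(u,v)$ solves the MS system, and $\Phi(x,y,t)$ satisfies
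\be\label{lin} P(\Phi)+u_x\Phi_x=0,\qquad \Phi_x\neq0. \ee
Conversely, every such triple $(u,v,\Phi)$ gives an ASD metric, whose EW quotient is (\ref{h}).
\end{theo}

\begin{proof}
In the coordinates of Theorem \ref{normal}, $F_Y=g(K,K)\neq0$. So
\[ x=-F,\qquad y=X,\qquad t=-Z \]
are coordinates on $\mc W$. Put $Y=\Phi(x,y,t)$ and
\[ a=F_X-G_Y,\qquad b=F_Z+F_XG_Y-F_YG_X. \]
The chain rule gives $(F_X,F_Y,F_Z)=(\Phi_y,-1,-\Phi_t)/\Phi_x$, together with $G_Y=G_x/\Phi_x$ and $G_X=G_y-G_x\Phi_y/\Phi_x$. The definitions of $a$ and $b$ therefore read
\be\label{G} G_x=\Phi_y-a\Phi_x,\qquad G_y=\Phi_t+b\Phi_x. \ee

On dropping $\p_W$, the fields $N_1$ and $N_2$ become $-F_YL_1$ and $(F_X+\la)L_1-L_2$, where
\be\label{L} L_1=\p_y-(\la+a)\p_x-u_x\p_\la,\qquad L_2=\p_t-(\la^2+a\la-b)\p_x-(\la u_x+u_y)\p_\la. \ee
Their commutator is
\be\label{LL}
\begin{aligned}
{[L_1,L_2]}={}&\big(\la(u_x-a_y-b_x)+a_t+ba_x+b_y-u_y+a(u_x-b_x)\big)\p_x\\
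&+\big(u_{xt}-u_{yy}+bu_{xx}+au_{xy}+u_x^2\big)\p_\la,
\end{aligned}
\ee
and involutivity forces it to vanish. The term linear in $\la$ gives a function $v$ with
\be\label{ab} a=v_x,\qquad b=u-v_y. \ee
The other two terms are then $P(v)$ and $P(u)+u_x^2$. The compatibility condition of (\ref{G}) is (\ref{lin}). In the new coordinates (\ref{g}) is
\[ dWdy-d\Phi\,dt-\frac{dW^2}{\Phi_x}+\frac{\Phi_y+G_x}{\Phi_x}\,dWdt+\Big(G_y-\frac{\Phi_yG_x}{\Phi_x}\Big)dt^2. \]
Completing the square and using (\ref{G}) gives (\ref{gMS}).

Conversely, given $(u,v,\Phi)$, define $G$ by (\ref{G}) and (\ref{ab}), and reverse the change of variables. Since $[L_1,L_2]=0$, the commutator (\ref{NN}) is a combination of $N_1-\p_W$ and $N_2$. Its $\p_Z$ component shows that it equals $k(N_1-\p_W)$ for some function $k$. Its $\p_X$ component shows that $k$ is independent of $\la$. Its $\p_Y$ component $k(G_Y-\la)$ is also independent of $\la$, so $k=0$ and (\ref{asd}) holds.

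It remains to identify the Weyl structure. The fields (\ref{L}) annihilate
\be\label{omMS} \om=\la^2dt+\la(dy+a\,dt)+dx+a\,dy-b\,dt, \ee
whose discriminant is $-h$. For the one-form $\nu$ in (\ref{h}),
\[ d\om'(L_1,L_2)=a_y-(\la+a)a_x-2u_x=\tfrac12(\nu\wedge\om')(L_1,L_2). \]
By Lemma \ref{weyl} and Theorem \ref{tw}(ii), the quotient is (\ref{h}).
\end{proof}

Equation (\ref{lin}) is the monopole equation for $\Phi_x$, in the potential form found in \cite{B19}.

As an illustration, take the homothety $Z\p_Z+X\p_X$ of \cite{P19}. There $F=Z\,F_0(U,Y,W)$ and $G=G(U,Y,W)$, with $U=X/Z$. The metric $g/Z$ is again of the form (\ref{g}), in the coordinates $(W,U,Y,\ln Z)$ and with potentials $F_0-U^2/2$ and $G$. The homothety has become a translation, so the two reductions of \cite{P19} are equivalent.

\subsection{The null-K\"ahler condition}

A neutral metric is null-K\"ahler if it has a parallel real spinor. Equivalently, it has a nonzero parallel two-form $\Sigma$ whose kernel is a field of $\alpha$-planes. ASD metrics of this kind have the local form \cite{D02}
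\be\label{gnk} g=dWdX+dZdY-\theta_{YY}dW^2+2\theta_{XY}dWdZ-\theta_{XX}dZ^2,\qquad \Sigma=dW\wedge dZ. \ee

Differentiating $P(v)=0$ in $x$ gives $P(v_x)+u_xv_{xx}=0$, so $\Phi=v_x$ solves the linear equation in (\ref{lin}). This solution detects the null-K\"ahler condition.

\begin{prop}\label{crit}
The conformal class of (\ref{gMS}) contains a null-K\"ahler metric with $\ker\Sigma={\rm span}(\p_X,\p_Y)$ if and only if $v_{xx}=c\,\Phi_x$ for a constant $c$. In that case
\be\label{vx} v_x=c\,\Phi+k_1(t)y+k_0(t), \ee
and (\ref{gMS}) is itself null-K\"ahler.
\end{prop}

\begin{proof}
Use the form (\ref{g}), and let $S^0={\rm span}(dW,dZ)$ and $\Sigma_0=dW\wedge dZ$. The gradients of $W$ and $Z$ are $2\p_X$ and $2\p_Y$, so $\nabla dW=\mc L_{\p_X}g$ and $\nabla dZ=\mc L_{\p_Y}g$. Hence $S^0$ is parallel, and
\[ \nabla\Sigma_0=\gamma\otimes\Sigma_0,\qquad \gamma=\tfrac12(a_Y\,dW-a_X\,dZ),\qquad a=F_X-G_Y. \]
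If $\gamma$ is closed, a multiple of $\Sigma_0$ is parallel.

Conversely, suppose that a nonzero multiple of $\Sigma_0$ is parallel for $\Omega^2g$, and let $\Upsilon=d\ln\Omega$. The rescaling changes $\nabla_V\eta$, for a one-form $\eta$, by
\[ -\Upsilon(V)\eta-\eta(V)\Upsilon+g(\Upsilon,\eta)V^\flat. \]
For $\eta\in S^0$ this must lie in $S^0$. Choosing $V\in\ker\eta$ outside ${\rm span}(\p_X,\p_Y)$ gives $g(\Upsilon,\eta)=0$, so $\Upsilon\in S^0$. Taking the trace over $S^0$, we see that $\gamma$ changes to $\gamma-3\Upsilon$. This form is exact, so $\gamma$ is closed.

Since $a_W=0$, the form $\gamma$ is closed exactly when $a_{XX}=a_{XY}=a_{YY}=a_{YZ}=0$. This is (\ref{vx}), and it implies $v_{xx}=c\,\Phi_x$. Conversely, if $v_{xx}=c\,\Phi_x$, then $v_x-c\,\Phi$ is a solution of the linear equation that is independent of $x$. It is therefore affine in $y$.
\end{proof}

To use the solution $\Phi=v_x$ we need $v_{xx}\neq0$. The next lemma shows that this is no restriction on the EW structure.

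\begin{lem}\label{vxx}
Near any point $p$, a Lorentzian EW structure has the form (\ref{h}, \ref{MS}) with $v_{xx}(p)\neq0$.
\end{lem}

\begin{proof}
Take independent first integrals $A,B$, with $A$ transverse at a null plane at $p$. Define $\la$ and $u$ by (\ref{A}), and write
\[ B=t+yA+xA^2-vA^3+O(A^4). \]
Then
\[ \delta B=dt+\la^{-1}dy+\la^{-2}dx+\la^{-3}(u\,dy-dv)+O(\la^{-4}) \]
is a nonzero multiple of $\la^{-2}\om$. The first three orders show that $dt,dy,dx$ is a coframe.

After rescaling $\om$, we have $\la^{-2}\om=(1+c_1\la^{-1}+c_2\la^{-2}+\dots)\,\delta B$. The coefficient of $\la^{-3}$ must vanish, which gives $c_1=v_x$ and $c_2=v_y-u$. So $\om$ is (\ref{omMS}), with $a,b$ as in (\ref{ab}). The null planes are thus spanned by $\p_y-(\la+a)\p_x$ and $\p_t-\la\p_y+b\p_x$. As in Theorem \ref{normal}, the lifts of these fields have $\p_\la$ components $-u_x$ and $-u_y$. The lifts are $L_1$ and $L_2-\la L_1$, so (\ref{LL}) and Lemma \ref{weyl} give (\ref{h}, \ref{MS}).

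Subtract a quadratic polynomial in $A$ from $B$, so that $x=y=t=0$ at $p$. Now repeat the construction with $\hat A=A+\epsilon B$ in place of $A$. Along the curve $t=y=0$ we have $A=\hat A-\epsilon x\hat A^2+\dots$, so
\[ B=x\hat A^2-(v+2\epsilon x^2)\hat A^3+\dots. \]
On this curve, therefore, $\hat t=\hat y=0$, $\hat x=x$ and $\hat v=v+2\epsilon x^2$. Hence $\hat v_{\hat x\hat x}(p)=v_{xx}(p)+4\epsilon$, which is nonzero for suitable $\epsilon$.
\end{proof}

\begin{theo}\label{nk}
Let $g$ be an ASD null-K\"ahler metric with a non-null conformal Killing vector $K$. Near each point of an open dense set, at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] $g$ is conformal to a pseudo-hyper-K\"ahler metric.
\item[\rm(b)] The EW quotient is of dKP type, that is, of the form (\ref{h}) with $v=0$.
\item[\rm(c)] After rescaling $g$ by a function and $K$ by a constant, $g$ is (\ref{gnk}) with
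\[ \theta=W^{-2}\Theta(WX,Y,Z),\qquad K=W\p_W-X\p_X. \]
\end{enumerate}
The ASD metrics in {\rm(c)} are exactly the metrics (\ref{gMS}) with $\Phi=-v_x/2$ and $v_{xx}\neq0$. Every Lorentzian EW structure is locally the quotient of one of them.
\end{theo}

\begin{proof}
Let $S=\ker\Sigma$. First consider a point where $[K,S]\not\subset S$. The parallel spinor $\iota$ and its image $o$ under a short flow of $K$ are independent there. Both satisfy the conformally invariant twistor equation \cite{PR86}:
\[ \nabla_{AA'}\iota^{B'}=\delta_{A'}^{B'}\pi_A,\qquad \nabla_{AA'}o^{B'}=\delta_{A'}^{B'}\rho_A. \]
Choose the scale in which $o_{A'}\iota^{A'}$ is constant. Differentiating it gives $\pi_Ao_{A'}=\rho_A\iota_{A'}$, so $\pi=\rho=0$. Both spinors are parallel, which is (a).

On the interior of the remaining set, $S$ is $K$-invariant, and $K\notin S$ because $K$ is non-null. Theorems \ref{normal} and \ref{reduce} and Proposition \ref{crit} then give (\ref{vx}).

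Suppose $c=0$. Choose $\rho(t)>0$ and $\rho_0(t)$ with $\dot\rho=-k_1\rho$ and $\dot\rho_0=-k_0\rho$. Set $\hat y=\rho y+\rho_0$, $d\hat t=\rho^2dt$ and $\hat u=(u-v_y)/\rho^2$. Then
\[ \rho^2h=-d\hat y^2+4(dx-\hat u\,d\hat t\,)d\hat t,\qquad \nu+2\,d\ln\rho=4\hat u_x\,d\hat t. \]
This is (b), for which the EW condition is the dKP equation \cite{DMT01}.

Suppose $c\neq0$. Replacing $\Phi$ by $v_x/c$ changes (\ref{gMS}) only by a shift of $W$ by a function of $t$. Multiplying $\Phi$ and $W$ by the same constant rescales $g$ and $K$. So we may take $\Phi=-v_x/2$. By $P(v)=0$, equations (\ref{G}) are solved by $G=\frac14v_x^2-\frac12v_y$. Define the Legendre transform
\be\label{leg} X=y,\quad Y=-\tfrac12v_x,\quad Z=-t,\qquad \Theta(X,Y,Z)=\tfrac12(v-XY^2)+xY. \ee
Then $\Theta_Y=x-XY$ and $\Theta_X=\frac12(v_y-Y^2)$, so
\be\label{FG} F=-\Theta_Y-XY,\qquad G=-\Theta_X+\tfrac12Y^2. \ee
The metric (\ref{g}) becomes
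\[ dW(dX-X\,dW)+dZdY-\Theta_{YY}dW^2+2\Theta_{XY}dWdZ-\Theta_{XX}dZ^2. \]
Taking $e^W$ and $e^{-W}X$ as the new $W$ and $X$ gives (c).

Conversely, the inverse substitution puts any metric of type (c) in the form (\ref{g}, \ref{FG}). If it is ASD, we may take $u$ independent of $W$, and the proof of Theorem \ref{reduce} gives $v_x=F_X-G_Y=-2\Phi$. The last assertion follows from Lemma \ref{vxx} and the converse part of Theorem \ref{reduce}.
\end{proof}

Case (c) is the reduction left unidentified in \cite[\S5]{P19}, and (\ref{leg}) identifies it with the MS system. The last assertion of the theorem is a null analogue of a result of Calderbank and Pedersen \cite{CP00}, who realised EW spaces as quotients of scalar-flat K\"ahler and hypercomplex four-manifolds.

\section{Reduction to Bogdanov's system}\label{sec:B}

Bogdanov's system \cite{B10} for two functions $\phi,m$ of $(\xi,\zeta,\tau)$, with $m_\tau\neq0$, is
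\be\label{B0} (e^{-\phi})_{\tau\tau}=m_\tau\phi_{\xi\zeta}-m_\xi\phi_{\zeta\tau},\qquad e^{-\phi}m_{\tau\tau}=m_\xi m_{\zeta\tau}-m_\tau m_{\xi\zeta}. \ee
To treat both signatures together, regard $\tau$, $m$ and $\phi$ as functions of coordinates $(\xi,\zeta,s)$, with $\tau_sm_s\neq0$. Put $E=e^{-\phi}$ and
\[ H=\p_\xi-\frac{m_\xi}{m_s}\p_s,\qquad \wt H=\p_\zeta-\frac{\tau_\zeta}{\tau_s}\p_s,\qquad T=\frac1{\tau_s}\p_s,\qquad \wt T=\frac1{m_s}\p_s. \]
The fields $\wt H,T$ are constant on $\xi,\zeta,\tau$, and $H,\wt T$ are constant on $\xi,\zeta,m$. Hence $[\wt H,T]=[H,\wt T]=0$. Consider the system
\be\label{B} [H,\wt H]=E\,[T,\wt T],\qquad \wt HH\phi=T\wt TE. \ee
Given the first equation, the second is equivalent to $H\wt H\phi=\wt TTE$. We use two real forms.
\begin{itemize}
\item[(L)] All variables are real and $s=\tau$. Then (\ref{B}) is (\ref{B0}).
\item[(R)] $\zeta=\bar\xi$, $\tau=s+i\mu$ and $m=s-i\mu$, with $s,\mu,\phi$ real. Then (\ref{B}) is a pair of real equations for $(\mu,\phi)$, the symmetric form of Bogdanov's system \cite{B10,B20}.
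\end{itemize}

\subsection{From the EW condition to Bogdanov's system}

\begin{theo}\label{bog}
Near each point, every Lorentzian or Riemannian EW structure is given by a solution of (\ref{B}), of type {\rm(L)} or {\rm(R)} respectively, through
\be\label{hB}
\begin{aligned}
h&=\chi^2+\frac{4E}{\tau_sm_s}\,d\xi\,d\zeta,\qquad \chi=ds+\frac{m_\xi}{m_s}d\xi+\frac{\tau_\zeta}{\tau_s}d\zeta,\\
\nu&=-\big(2\phi+\ln|\tau_sm_s|\big)_s\,\chi-2\frac{Hm_s}{m_s}\,d\xi-2\frac{\wt H\tau_s}{\tau_s}\,d\zeta.
\end{aligned}
\ee
Conversely, every such solution gives an EW structure.
\end{theo}

The converse is known \cite{FK14,B20}. In case (L), multiplying $h$ by $m_\tau^2$ gives the form of the structure stated in \cite{FK14,DFK15}.

\begin{proof}
\emph{Step 1: two pairs of first integrals.} Choose distinct null planes $\Pi,\wt\Pi$ at the given point. Take independent first integrals $(A,B)$ near $\Pi$ and $(\wt A,\wt B)$ near $\wt\Pi$, with $A$ and $\wt A$ transverse. Choose $\la$ so that the sections $A=0$ and $\wt A=0$ are $\la=\infty$ and $\la=0$, and fix its scale by the leading term of $A$. Then
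\be\label{exp}
\begin{aligned}
A&=\la^{-1}+O(\la^{-2}),&\qquad B&=\xi+\tau A+O(A^2),\\
\wt A&=e^{\phi}\la+O(\la^2),&\qquad \wt B&=\zeta-m\wt A+O(\wt A^2).
\end{aligned}
\ee
This defines $\xi,\zeta,\tau,m,\phi$. In the Lorentzian case we change the sign of $\wt A$ if necessary.

In the Riemannian case let $\kappa$ be complex conjugation of null planes, and choose
\[ \wt\Pi=\kappa\Pi,\qquad \wt A=-\overline{A\circ\kappa},\qquad \wt B=\overline{B\circ\kappa}. \]
On each fibre, $\kappa$ is an antiholomorphic involution without fixed points that exchanges $0$ and $\infty$. So it is $\la\mapsto-E/\bar\la$ for some $E>0$. It follows that (\ref{exp}) holds with $e^{-\phi}=E$, $\zeta=\bar\xi$ and $m=\bar\tau$.

\emph{Step 2: the conformal structure.} There are nonvanishing functions $c,\wt c$ such that
\begin{align*}
\delta B&=d\xi+\la^{-1}d\tau+O(\la^{-2})=c(\la)\,(\om_0+\la^{-1}\om_1+\la^{-2}\om_2),\\
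\delta\wt B&=d\zeta-\la e^{\phi}dm+O(\la^2)=\wt c(\la)\,(\om_2+\la\om_1+\la^2\om_0).
\end{align*}
Comparing the first two orders gives
\[ c(\infty)\,\om_0=d\xi,\qquad c(\infty)\,\om_1\equiv d\tau\pmod{d\xi}, \]
\[ \wt c(0)\,\om_2=d\zeta,\qquad \wt c(0)\,\om_1\equiv-e^{\phi}dm\pmod{d\zeta}. \]
Thus $(d\xi,d\zeta,d\tau)$ and $(d\xi,d\zeta,dm)$ are both coframes.

In the Lorentzian case put $s=\tau$. In the Riemannian case put $s={\rm Re}\,\tau$, after multiplying $A$ by a constant phase so that $d\xi\wedge d\bar\xi\wedge ds\neq0$. Rescale $\om$ so that $\om_1(\p_s)=1$. Then $c(\infty)=\tau_s$, $\wt c(0)=-e^\phi m_s$ and $\om_1=\chi$, so
\be\label{omB} \om=\frac{\la^2}{\tau_s}\,d\xi+\la\chi-\frac{E}{m_s}\,d\zeta. \ee
Its discriminant is the metric in (\ref{hB}).

\emph{Step 3: the Lax pair.} By (\ref{omB}), for $\la\neq0,\infty$ the distribution $\mc D$ is spanned by
\[ R_1=H-\la T+p_1\p_\la,\qquad R_2=\wt H+\la^{-1}E\wt T+p_2\p_\la, \]
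where $p_1$ and $\la p_2$ are polynomials in $\la$. The equations $R_iA=0$ at $\la=\infty$ give $p_1=O(\la)$ and $p_2=O(1)$. So both polynomials have degree at most one. The equations $R_i\wt A=0$ at $\la=0$ give $p_1=-\la H\phi+O(\la^2)$ and $p_2=\wt TE+O(\la)$. Hence
\be\label{R} R_1=H-\la T-\la(H\phi)\p_\la,\qquad R_2=\wt H+\la^{-1}E\wt T+(\wt TE)\p_\la, \ee
which is Bogdanov's Lax pair.

Using $[\wt H,T]=[H,\wt T]=0$, $HE=-EH\phi$ and $(TE)\wt T=(\wt TE)T$, we obtain
\[ [R_1,R_2]=[H,\wt H]-E\,[T,\wt T]+\la\,(\wt HH\phi-T\wt TE)\,\p_\la. \]
This has no $\p_\xi$ or $\p_\zeta$ component. So involutivity is equivalent to $[R_1,R_2]=0$, which is (\ref{B}).

\emph{Step 4: the one-form.} We have $\om'(R_1)=\la/\tau_s$ and $\om'(R_2)=E/(\la m_s)$. When $R_1$ and $R_2$ commute, this gives
\begin{align*}
d\om'(R_1,R_2)&=-\frac{E}{\la m_s}\frac{Hm_s}{m_s}+\frac{\la}{\tau_s}\frac{\wt H\tau_s}{\tau_s}+\frac{E}{\tau_sm_s}\big(2\phi+\ln|\tau_sm_s|\big)_s,\\
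\tfrac12(\nu\wedge\om')(R_1,R_2)&=\frac{E}{2\la m_s}\,\nu(H)-\frac{\la}{2\tau_s}\,\nu(\wt H)-\frac{E}{\tau_sm_s}\,\nu(\p_s).
\end{align*}
These agree exactly when $\nu$ is given by (\ref{hB}), and Lemma \ref{weyl} completes the direct statement.

Conversely, for any solution of type (L) or (R) the pair (\ref{hB}) is real. By Lemma \ref{weyl} its Lax distribution is spanned by the commuting fields (\ref{R}), so it is EW.
\end{proof}

\subsection{From the ASD condition to Bogdanov's system}

\begin{theo}\label{bog4}
An ASD structure of neutral or Riemannian signature with a non-null conformal Killing vector $K$ is locally represented by
\be\label{gB} g=\big(dw+(H\psi)\,d\xi-(\wt H\psi)\,d\zeta\big)^2-\psi_s^2\,h,\qquad K=\p_w. \ee
Here $h$ is given by (\ref{hB}) for a solution of (\ref{B}) of type {\rm(L)} or {\rm(R)} respectively. The function $\psi(\xi,\zeta,s)$ is real in case {\rm(L)} and imaginary in case {\rm(R)}, and it satisfies
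\be\label{linB} \wt HH\psi+T(E\wt T\psi)=0,\qquad \psi_s\neq0. \ee
Conversely, all such data give ASD metrics.
\end{theo}

\begin{proof}
Apply Theorem \ref{bog} to the EW quotient, and pull back $\xi,\zeta,s,\la$. As $K$ is non-null, it lies in no $\alpha$-plane. So there are first integrals $C$ near $\la=\infty$ and $\wt C$ near $\la=0$ with $\wt KC=\wt K\wt C=1$. In the Riemannian case take $\wt C=\overline{C\circ\kappa}$. Write
\[ C=w-\psi+O(\la^{-1}),\qquad \wt C=w+\psi+O(\la). \]
Then $w$ is real, $Kw=1$, $K\psi=0$, and $\psi$ is real or imaginary as stated.

By Theorem \ref{tw}(ii), $\mc D$ is spanned by fields $R_i+f_i\p_w$. At each point of $\mc W$, the vectors that are linear in $\la$ and annihilated by $\om$ form a two-dimensional space. The vectors (\ref{alpha}) project isomorphically onto this space. Hence $f_1$ and $\la f_2$ are polynomials in $\la$ of degree at most one. Expanding $f_i=-R_iC$ at $\la=\infty$ and $f_i=-R_i\wt C$ at $\la=0$ determines them:
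\[ f_1=-H\psi-\la T\psi,\qquad f_2=\wt H\psi-\la^{-1}E\wt T\psi. \]
The $\alpha$-planes at $\la=\infty$ and $\la=0$ contain $\p_s+\psi_s\p_w$ and $\p_s-\psi_s\p_w$ respectively. These planes are transverse, so $\psi_s\neq0$.

The one-form in brackets in (\ref{gB}) takes the value $-\psi_s\,\om'(R_i)$ on $R_i+f_i\p_w$. Also $h=(\om')^2$ on the plane $\om=0$. So all the $\alpha$-planes are totally null for (\ref{gB}), and this metric is in the conformal class.

Finally, $f_1=R_1\psi-2H\psi$ and $f_2=R_2\psi-2\la^{-1}E\wt T\psi$. Together with $[R_1,R_2]=0$ this gives
\[ [R_1+f_1\p_w,\,R_2+f_2\p_w]=2\big(\wt HH\psi+T(E\wt T\psi)\big)\p_w, \]
so involutivity is equivalent to (\ref{linB}). Conversely, given the data, these two fields span an involutive lift of one family of totally null planes of (\ref{gB}). The metric is therefore ASD for the corresponding orientation.
\end{proof}

In case (R) with $\mu=0$, the system (\ref{B}) is the $SU(\infty)$-Toda equation, and (\ref{gB}) is conformal to LeBrun's scalar-flat K\"ahler ansatz \cite{L91}. Thus one additional function $\mu$ extends that ansatz to all Riemannian ASD structures with a nonvanishing conformal Killing vector.

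\subsection{Transformations between the two systems}

Write $\hat\la$ for the parameter in (\ref{R}), and keep $\la$ for the one in (\ref{L}).

\begin{prop}\label{trans}
{\rm(i)} Let $(u,v)$ solve the MS system. Let $\wt A,\wt B$ be independent first integrals of (\ref{L}) near a point with finite $\la$ where $\wt A=0$ and $\wt A_\la>0$. Define $\Lambda$ by $\wt A(x,y,t,\Lambda)=0$. Then
\[ \xi=t,\qquad \tau=y,\qquad \zeta=\wt B,\qquad e^\phi=\wt A_\la,\qquad m=-\wt B_\la/\wt A_\la, \]
evaluated at $\la=\Lambda$, give a solution of (\ref{B0}).

{\rm(ii)} Let $(\phi,m)$ solve (\ref{B0}), and put $r=m_\xi/m_\tau$, $t=\xi$ and $y=\tau$. Define $\Lambda$ and $x$ by
\[ \Lambda_\tau=r\phi_\tau-\phi_\xi,\quad \Lambda_\zeta=-E_\tau/m_\tau,\qquad x_\tau=\Lambda-r,\quad x_\zeta=-E/m_\tau, \]
and then $u$ and $v$ by
\[ u_x=-\Lambda_\tau,\quad u_y=\Lambda\Lambda_\tau-\Lambda_\xi,\qquad v_x=r-2\Lambda,\quad v_y=u-x_\xi+\Lambda^2-r\Lambda. \]
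These quadratures are compatible, and $(u,v)$ solves the MS system.

Both transformations preserve the EW structure.
\end{prop}

\begin{proof}
In both parts put $\la=\hat\la+\Lambda$.

(i) The second line of (\ref{exp}) holds with the parameter $\hat\la$. In the proof of Theorem \ref{bog}, the pair $(A,B)$ served two purposes only. The first was to give $\om_0\propto d\xi$ and $\om_1\equiv d\tau$ modulo $d\xi$, with the same factor. Here this follows from (\ref{omMS}).

The second was to bound the degrees of $p_1$ and $\hat\la p_2$ by one. Now $R_1$ and $\hat\la R_2$ are combinations of $L_1$ and $L_2-\la L_1$ with coefficients independent of $\la$, because all four project to vectors linear in $\la$. Applying $L_1$ or $L_2-\la L_1$ to $\la-\Lambda$ gives a polynomial of degree at most one. So the bound holds, and the rest of that proof applies.

(ii) The compatibility conditions for $\Lambda$ and $x$ are the second and first equations of (\ref{B}). Since $x_\zeta\neq0$, the functions $(x,y,t)$ are coordinates. Put
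\[ a=r-2\Lambda,\qquad b=x_\xi+\Lambda^2+a\Lambda,\qquad q_1=-\Lambda_\tau,\qquad q_2=\Lambda\Lambda_\tau-\Lambda_\xi, \]
and let $L_1,L_2$ be (\ref{L}) with $q_1,q_2$ in place of $u_x,u_y$. Applying (\ref{R}) to $x,y,t,\la$ gives
\[ R_2=\frac{E}{\hat\la\,m_\tau}\,L_1,\qquad R_1=L_2-(\hat\la+r)L_1. \]
So $L_1,L_2$ span an involutive distribution, and hence they commute. In the $\p_\la$ component of their commutator the coefficient of $\la$ is $\p_xq_2-\p_yq_1$. Therefore $u$ exists, and (\ref{LL}) then gives $v$ and the MS system.

In both parts the null planes and the Lax distribution are unchanged. By Lemma \ref{weyl}, so is the Weyl structure.
\end{proof}

\section{Discussion}\label{sec:disc}

The symmetry does not determine which of the two systems appears, since every non-null symmetry in neutral signature leads to both. The MS system corresponds to a choice of one foliation of $\mc W$ by totally geodesic null surfaces, $t={\rm const}$. Bogdanov's system corresponds to a choice of two, $\xi={\rm const}$ and $\zeta={\rm const}$. In Riemannian signature the two foliations are complex conjugate, which is why Bogdanov's system has a Riemannian real form.

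This also answers the question raised in \cite[\S5]{P19}. The null-K\"ahler reduction by $W\p_W-X\p_X$ is taken to Bogdanov's system by inverting (\ref{leg}) and applying Proposition \ref{trans}(i). The parallel spinor supplies the first foliation, and a wave function supplies the second. By Theorem \ref{nk}, the resulting EW structures are all the Lorentzian ones.

The results are local and exclude the zeros of $K$. For a general symmetry, the coordinates of Theorem \ref{normal} require first integrals of the Lax pair, and so the solution of ordinary differential equations. The same is true of Proposition \ref{trans}(i), whereas its inverse needs only quadratures. Theorem \ref{normal} also covers null $K$, where $F_Y=0$ and the quotient is no longer EW. For that case we refer to \cite{DW07}.

\end{document}
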